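# A short proof, and a correction, of Sadeghi's characterization of faithfulness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadeghi (2017) characterized the independence models that are faithful to a chain mixed graph. His conditions are that the model is a singleton-transitive compositional graphoid and is ordered upward- and downward-stable for a compatible preorder. As printed, the theorem is false: we give a Gaussian distribution on five variables that satisfies all the conditions and is faithful to no such graph. The missing requirement is that the graph built from the preorder be maximal. With this requirement the theorem holds in full generality, and we give a short, self-contained proof. Both inclusions between the model and the graph come from one lemma, whose proof does not use graph separation.

## 1. Definitions

The definitions are those of [1]. The set $V$ is finite, and juxtaposition denotes union, so $Cij=C\cup\{i,j\}$.

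**Models.** An *independence model* $\mathcal J$ is a set of triples $\langle A,B\mid C\rangle$ of disjoint subsets of $V$, including all triples with $A$ or $B$ empty. We write $A\perp B\mid C$ for membership. The *support* of this statement is $ABC$. The model is a *compositional graphoid* if it is symmetric in $A,B$ and satisfies:

- *decomposition and composition:* $A\perp BD\mid C$ if and only if $A\perp B\mid C$ and $A\perp D\mid C$;
- *weak union and intersection:* $A\perp BD\mid C$ if and only if $A\perp B\mid CD$ and $A\perp D\mid CB$;
- *contraction:* $A\perp D\mid C$ and $A\perp B\mid CD$ imply $A\perp BD\mid C$.

Iterating the first two equivalences gives

$$
\begin{aligned}
A\perp B\mid C&\iff a\perp b\mid C\ \text{ for all } a\in A,\ b\in B\\
&\iff a\perp b\mid ABC\setminus ab\ \text{ for all } a\in A,\ b\in B.
\end{aligned}\tag{1}
$$

A *gaussoid* is a compositional graphoid that also satisfies

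- *singleton-transitivity:* $i\perp j\mid C$ and $i\perp j\mid Ck$ imply $i\perp k\mid C$ or $j\perp k\mid C$.

The *skeleton* $\operatorname{sk}(\mathcal J)$ is the undirected graph that joins $i$ and $j$ when there is no $C$ with $i\perp j\mid C$.

**Preorders.** Let $\lesssim$ be a preorder on $V$, with equivalence relation $\sim$ and strict part $<$. A *class* is an equivalence class of $\sim$. Put

$$\overline S=\{k: l\lesssim k\text{ for some }l\in S\}.$$

A model is *stable* for $\lesssim$ if it satisfies ordered upward- and downward-stability. That is, for $k\notin Cij$:

- **(Up)** $i\perp j\mid C$ implies $i\perp j\mid Ck$, provided $k\in\overline{ij}$ or $k\sim l$ for some $l\in C$.
- **(Down)** $i\perp j\mid Ck$ implies $i\perp j\mid C$, provided $k\notin\overline{ij}$ and no $l\in C$ has $l<k$.

**Graphs.** Edges are lines $i-j$, arrows $i\to j$ and arcs $i\leftrightarrow j$. Multiple edges are allowed, but loops are not. A walk is *anterior* if it uses only lines and forward arrows. A *graph* always means a chain mixed graph: no closed anterior walk contains an arrow.

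The *minimal preorder* of a graph $H$ has $l\lesssim_H k$ when $k=l$ or there is an anterior walk from $k$ to $l$. So $k\to l$ implies $l<k$, and the classes are the components formed by the lines.

A *section* of a walk is a maximal subwalk of lines, possibly a single node. It is a *collider* if the walk has an arrowhead at it on both sides. A section is *open given $C$* if it is a collider that meets $C$ or a non-collider that avoids $C$. A walk is *connecting given $C$* if all its sections are open.

The model $\mathcal J(H)$ consists of the triples $\langle A,B\mid C\rangle$ for which no walk from $A$ to $B$ is connecting given $C$. A model is *faithful* to $H$ if it equals $\mathcal J(H)$, and *graphical* if it is faithful to some graph.

Let $\operatorname{sk}(H)$ be the undirected graph of adjacencies of $H$. A single edge is connecting given any set that avoids its endpoints, so

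$$\operatorname{sk}(H)\subseteq\operatorname{sk}(\mathcal J(H)).\tag{2}$$

The graph is *maximal* if equality holds.

**The graph of a preorder.** The graph $G(\mathcal J,\lesssim)$ is obtained from $\operatorname{sk}(\mathcal J)$ by giving each edge $ij$ an arrowhead at $j$ exactly when $i\not\lesssim j$. The edge is thus $i-j$ if $i\sim j$, is $i\to j$ if $j<i$, and is an arc if $i,j$ are incomparable. The preorder is *$\mathcal J$-compatible* if it is the minimal preorder of this graph.

Call $(\mathcal J,\lesssim)$ **admissible** if $\mathcal J$ is a gaussoid, $\mathcal J$ is stable for $\lesssim$, and $\lesssim$ is $\mathcal J$-compatible.

## 2. Previous work and new results

Pearl and Paz [7] axiomatized the models of undirected graphs. For general graphs, the main theorem of Sadeghi [1, Theorem 17] reads as follows.

> $\mathcal J$ is graphical if and only if $(\mathcal J,\lesssim)$ is admissible for some preorder $\lesssim$. In that case $\mathcal J$ is faithful to $G(\mathcal J,\lesssim)$.

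The theorem is restated by Sadeghi and Soo [4], and a form of it is quoted by Meek and Sadeghi [5]. I know of no other proof and no earlier correction. It cannot be proved as printed, because its sufficiency half is false.

**Theorem A.** *There is a regular Gaussian distribution on five variables whose independence model is admissible for some partial order but is not graphical.*

The following is the correct statement.

**Theorem B.**

*(a) Let $(\mathcal J,\lesssim)$ be admissible and let $G=G(\mathcal J,\lesssim)$. Then $\mathcal J(G)\subseteq\mathcal J$, with equality if and only if $G$ is maximal.*

*(b) If $\mathcal J=\mathcal J(H)$ for a graph $H$, then $(\mathcal J,\lesssim_H)$ is admissible and $G(\mathcal J,\lesssim_H)$ is maximal.*

*Hence $\mathcal J$ is graphical if and only if there is a preorder such that $(\mathcal J,\lesssim)$ is admissible and $G(\mathcal J,\lesssim)$ is maximal. In that case $\mathcal J$ is faithful to $G(\mathcal J,\lesssim)$.*

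Part (b) strengthens the printed necessity claim. Part (a) proves the printed faithfulness claim in every case in which it is true.

Like compatibility, maximality is a condition on the skeleton and the preorder alone; Lemma 5 makes it explicit. The proof in [1] assumes it tacitly, by applying a theorem about maximal graphs to $G(\mathcal J,\lesssim)$. It is automatic for undirected, bidirected, directed acyclic and LWF chain graphs (Section 7).

**What is simpler.** Besides checking that graphs satisfy the axioms, the proof in [1] has three ingredients:

1. the theorem of Lauritzen and Sadeghi [2, Theorem 4] that the pairwise Markov property implies the global one, used for $\mathcal J(G)\subseteq\mathcal J$;
2. a nested induction along a connecting walk, with changing conditioning sets [1, Proposition 16], used for the reverse inclusion;
3. the theorem that every chain mixed graph is Markov equivalent to an anterial graph [3].

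We use none of them. Lemma 3 shows that an admissible model is generated by one statement for each missing edge of its skeleton. Applying it to $\mathcal J(G)$ and then to $\mathcal J$ gives the two inclusions. The proof of Theorem B invokes no outside result, and ingredients 1 and 3 become corollaries.

**Credit.** Lemma 1 is the argument of [1, Proposition 14]. Lemma 4 collects [2, Theorem 1] and [1, Propositions 2 and 12], with similar walk arguments, but without assuming that the graph is anterial. Lemma 5 is a version of the known inducing-path criterion [6, 2]. These lemmas are reproved for completeness. The new argument is Lemmas 2 and 3. It borrows two classical devices: induction from large supports downwards, as in [7], and deletion of a terminal chain component, as in [9].

## 3. The generation lemma

Fix a preorder. Call $\langle i,j\mid\overline{ij}\setminus ij\rangle$ the *basic statement* for the pair $i,j$.

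**Lemma 1.** *A stable model contains the basic statement for $i,j$ if and only if $i$ and $j$ are non-adjacent in its skeleton.*

*Proof.* Suppose $i\perp j\mid C$. By (Down), we may delete a minimal element of $C\setminus\overline{ij}$. Repeat until $C\subseteq\overline{ij}$, and then add the missing elements of $\overline{ij}\setminus ij$ by (Up). The converse is immediate. ∎

The next lemma extends singleton-transitivity from a node to a class.

**Lemma 2.** *Let $(\mathcal K,\lesssim)$ be admissible, let $P,Q$ be nonempty, and let $R$ be a class disjoint from $\overline{PQZ}$. If $P\perp Q\mid ZR$ in $\mathcal K$, then $P\perp QR\mid Z$ or $Q\perp PR\mid Z$.*

*Proof.* Fix $r\in R$. For $p\in P$ and $q\in Q$, (Down) lets us delete elements of $R$ from $p\perp q\mid ZR$ in any order. Thus $p\perp q\mid Zr$ and $p\perp q\mid Z$. Singleton-transitivity gives $p\perp r\mid Z$ or $q\perp r\mid Z$. This holds for every pair $p,q$. So, exchanging $P$ and $Q$ if necessary, $p\perp r\mid Z$ for all $p\in P$.

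Let $s,t\in R$ be adjacent in $\operatorname{sk}(\mathcal K)$, and suppose $p\perp s\mid Z$. Then $p\perp s\mid Zt$ by (Up). Since $s\perp t\mid Z$ fails, singleton-transitivity gives $p\perp t\mid Z$. By compatibility, $R$ induces a connected subgraph of $\operatorname{sk}(\mathcal K)$. Hence $p\perp t\mid Z$ for all $p\in P$ and $t\in R$, and (1) gives $P\perp QR\mid Z$. ∎

**Lemma 3 (generation).** *Let $(\mathcal K,\lesssim)$ be admissible. If a compositional graphoid $\mathcal L$ contains every basic statement that belongs to $\mathcal K$, then $\mathcal K\subseteq\mathcal L$.*

*Proof.* Call the members of $\mathcal K\setminus\mathcal L$ *bad*, and suppose there is one. Among the supports of bad statements, choose $S$ with $|\overline S|$ smallest and, subject to that, with $|S|$ largest. By (1), some statement $\langle i,j\mid S\setminus ij\rangle$ with $i,j\in S$ is bad.

*Step 1: $S$ is a union of classes, and every such bad statement has $\overline{ij}\subsetneq S$.*

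Put $C=S\setminus ij$. Suppose some $k\notin S$ lies in $\overline{ij}$ or is equivalent to a member of $C$. Then (Up), singleton-transitivity and composition give $\langle i,jk\mid C\rangle\in\mathcal K$, after exchanging $i$ and $j$ if necessary. Its support is $Sk$, and $\overline{Sk}=\overline S$. So it belongs to $\mathcal L$ by the choice of $S$. Decomposition gives $\langle i,j\mid C\rangle\in\mathcal L$, a contradiction.

Thus $S$ is a union of classes and contains $\overline{ij}$. The containment is strict because a basic statement is not bad.

*Step 2: the contradiction.*

Call a class $R\subseteq S$ *terminal* if it is disjoint from $\overline{S\setminus R}$. By the choice of $S$,

$$\text{if } R \text{ is terminal, no bad statement has support } S\setminus R.\tag{3}$$

Consider the bad statements $\langle P,Q\mid S\setminus PQ\rangle$ with support $S$ in which each of $P,Q$ is a single node or a terminal class. Choose one in which as many of $P,Q$ as possible are terminal classes.

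By (1), $\langle p,q\mid S\setminus pq\rangle$ is bad for some $p\in P$ and $q\in Q$. Step 1 gives $\overline{PQ}=\overline{pq}\subsetneq S$. Let $R$ be a minimal class in $S\setminus\overline{PQ}$. It is terminal, because $\overline{PQ}$ is closed upwards. Put $Z=S\setminus PQR$.

By Lemma 2, after exchanging $P$ and $Q$ if necessary, $\langle P,QR\mid Z\rangle\in\mathcal K$. Hence $\mathcal K$ contains

$$\langle P,Q\mid Z\rangle,\qquad\langle P,R\mid Z\rangle,\qquad\langle P,R\mid ZQ\rangle.$$

The first statement is in $\mathcal L$ by (3). If $Q$ is a terminal class, the second is in $\mathcal L$ by (3). Otherwise the third is in $\mathcal L$ by the choice of $P,Q$.

Composition or contraction, respectively, gives $\langle P,QR\mid Z\rangle\in\mathcal L$. Weak union gives $\langle P,Q\mid ZR\rangle\in\mathcal L$. But this statement was bad. ∎

## 4. Graphs satisfy the axioms

Fix a graph $H$ with its minimal preorder. We use three observations about walks.

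**(W1)** Suppose a section avoids $C$ and all earlier sections are open given $C$. Then stopping the walk at any node of that section gives a walk that is connecting given $C$. Indeed, the last section becomes a non-collider and the earlier ones are unchanged.

**(W2)** On a shortest connecting walk from $A$ to $B$ given $C$, a node of $B$ occurs in a non-collider section only as the last node of the walk. This follows from (W1).

**(W3)** If $k$ lies in a non-collider section of a walk connecting $i$ and $j$ given $C$, then $k\in\overline{ij}$ or $l<k$ for some $l\in C$. To see this, follow the walk from $k$ on a side where its section has no arrowhead. We pass only lines and forward arrows until we reach the end of the walk or enter a collider section. In the second case we have passed an arrow, and that section contains some $l\in C$.

**Lemma 4.** *For every graph $H$, the pair $(\mathcal J(H),\lesssim_H)$ is admissible.*

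*Proof.* Symmetry, decomposition and composition are immediate.

*Weak union and contraction.* Assume $A\perp D\mid C$. It suffices to show that a walk starting in $A$ is connecting given $C$ exactly when it is connecting given $CD$. If it is connecting for only one of these sets, take its first section that is not open for both. That section avoids $C$ and meets $D$. By (W1), this contradicts $A\perp D\mid C$.

*Intersection.* Take a shortest connecting walk from $A$ to $BD$ given $C$. By (W2), it is connecting given $CD$ if it ends in $B$, and given $CB$ if it ends in $D$.

*Singleton-transitivity.* Take shortest connecting walks given $C$ from $i$ to $k$ and from $j$ to $k$, and join them at $k$. The section at the junction contains $k$ and avoids $C$, so it is open given $C$ or given $Ck$. By (W2), all other sections are open given both.

*(Down).* If a walk from $i$ to $j$ is connecting given $C$ but not given $Ck$, then $k$ lies in a non-collider section. By (W3), $k$ violates the proviso of (Down).

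*(Up).* Let $\pi$ connect $i$ to $j$ given $Ck$, where $k\in\overline{Cij}\setminus Cij$. We find a connecting walk given $C$. Call a section of $\pi$ *blocked* if it is not open given $C$. Such a section is a collider that contains $k$ and avoids $C$. We may assume there is one. Let $\alpha$ be a shortest anterior walk from $k$ to $Cij$, and let $l$ be its last node.

If $l=j$, follow $\pi$ from $i$ to an occurrence of $k$ in the first blocked section, and continue along $\alpha$. From that section on, all sections are non-colliders and avoid $C$. The case $l=i$ is symmetric.

If $l\in C$, insert $\alpha$ followed by its reverse at one occurrence of $k$ in each blocked section. Each blocked section is replaced by one collider containing $l$, and possibly some non-colliders avoiding $C$. In all cases the new walk is connecting given $C$.

*Compatibility.* By (2), $G(\mathcal J(H),\lesssim_H)$ contains all lines and arrows of $H$. So its minimal preorder contains $\lesssim_H$. The reverse containment holds by construction and transitivity. ∎

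## 5. Proof of Theorem B

**Proof of (a).** Compatibility says that $\lesssim$ is the minimal preorder of $G$. By Lemma 4, both $\mathcal J$ and $\mathcal J(G)$ are therefore admissible for $\lesssim$. By (2),

$$\operatorname{sk}(\mathcal J)=\operatorname{sk}(G)\subseteq\operatorname{sk}(\mathcal J(G)).$$

By Lemma 1, every basic statement in $\mathcal J(G)$ belongs to $\mathcal J$. Lemma 3 gives $\mathcal J(G)\subseteq\mathcal J$.

If $G$ is maximal, the skeletons are equal. The same argument with the two models exchanged then gives $\mathcal J\subseteq\mathcal J(G)$. Conversely, if $\mathcal J=\mathcal J(G)$, the skeletons are equal, so $G$ is maximal. ∎

Lemma 4 already proves the necessity claim printed in [1]. For the extra assertion in (b) we need a description of maximality.

A walk between distinct nodes $i,j$ is *inducing* if it stays in $\overline{ij}$ and all its inner nodes lie in collider sections. Here closures are taken in the minimal preorder of the graph. A single edge is an inducing walk.

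**Lemma 5.** *Distinct nodes $i,j$ are adjacent in $\operatorname{sk}(\mathcal J(H))$ if and only if $H$ has an inducing walk between them. So $H$ is maximal exactly when the endpoints of every inducing walk are adjacent.*

*Proof.* Put $C=\overline{ij}\setminus ij$. By Lemmas 1 and 4, adjacency in $\operatorname{sk}(\mathcal J(H))$ means that some walk connects $i$ and $j$ given $C$.

Take a shortest such walk. Its collider sections meet $C$, so they lie in $\overline{ij}$. Its other sections lie in $\overline{ij}$ by (W3), and so contain only $i$ and $j$. By (W2), applied from both ends, they contain no inner node. The walk is therefore inducing.

Conversely, take a shortest inducing walk. A collider section avoiding $C$ would either contain a line $i-j$ or be the single node $i$ or $j$. Taking that line, or cutting the walk at that node, would give a shorter inducing walk. So the walk is connecting given $C$. ∎

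**Proof of (b).** By Lemma 4, $(\mathcal J,\lesssim_H)$ is admissible. In particular, $H$ and $G=G(\mathcal J,\lesssim_H)$ have the same minimal preorder $\lesssim$.

First note that if $u\not\lesssim v$, every inducing walk of $H$ from $v$ to $u$ starts with an arrowhead at $v$. Otherwise it is a single line, giving $u\sim v$, or it starts with $v\to w$. In the latter case $w<v$ and $w\in\overline{uv}$, so $u\lesssim w<v$. Both cases contradict $u\not\lesssim v$.

Now take an inducing walk of $G$ between $i$ and $j$ with at least two edges. Replace each of its lines by a walk of lines in $H$. Replace each other edge by an inducing walk of $H$ between its endpoints, which exists by Lemma 5.

The resulting walk stays in $\overline{ij}$. By the preceding observation, every arrowhead of the old walk is retained, so all inner nodes still lie in collider sections. It is therefore an inducing walk of $H$. By Lemma 5, $i$ and $j$ are adjacent in $\operatorname{sk}(\mathcal J)=\operatorname{sk}(G)$. Applying Lemma 5 to $G$ shows that $G$ is maximal. ∎

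**The two imported theorems of [1] follow.** Lemmas 3 and 4 show that a compositional graphoid containing the basic statements for all non-adjacent pairs of $H$ contains $\mathcal J(H)$. This is the pairwise-to-global theorem of [2]. Theorem B shows that $H$ has the same model as the maximal graph $G(\mathcal J(H),\lesssim_H)$. That graph is anterial, meaning that its arcs join incomparable nodes. This gives the equivalence theorem of [3].

## 6. Proof of Theorem A

Let $V=\{x,a,b,c,d\}$. Up to symmetry, let the nontrivial statements of $\mathcal J^*$ be the following three groups:

1. $x\perp bc$, and its consequences $x\perp b$, $\;x\perp c$, $\;x\perp b\mid c$, $\;x\perp c\mid b$;
2. $x\perp d\mid a$;
3. $c\perp d\mid abx$.

Take the partial order generated by $d<a<x$ and $c<b$.

**The model is a gaussoid.** Each group by itself is closed under the axioms. The two premises of singleton-transitivity concern the same pair, so they cannot come from different groups.

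In composition, intersection and contraction, every conditioning node of one premise is in the support of the other. But $a$ is conditioned on in groups 2 and 3 and is absent from group 1. Likewise $b$ is conditioned on in group 3 and is absent from group 2. So no axiom combines different groups.

**It is stable.** The only applicable instance of (Up) takes $x\perp c$ to $x\perp c\mid b$. The only applicable instance of (Down) takes $x\perp b\mid c$ to $x\perp b$.

**The order is compatible.** The skeleton has edges $xa,ad,bc,ca,ab,bd$. So $G(\mathcal J^*,\lesssim)$ is

$$x\to a\to d,\qquad b\to c,\qquad c\leftrightarrow a\leftrightarrow b\leftrightarrow d.$$

Its minimal preorder is the given order. On $a,b,c,d$ this is the standard non-maximal ancestral graph of [6].

**The model is not graphical.** Suppose $\mathcal J^*=\mathcal J(H)$. By Theorem B we may take $H$ to have exactly the six edges of the skeleton, of types to be determined.

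- Since $x\perp b$ and $x\perp c$, the node $a$ is a collider on the walks $x,a,b$ and $x,a,c$.
- Since $x\perp d\mid a$, the walk $x,a,b,d$ is not connecting given $a$. So $b$ is a collider on it.

Thus both $a$ and $b$ are colliders on the walk $c,a,b,d$. This walk is connecting given $abx$, contradicting $c\perp d\mid abx$.

**The model is Gaussian.** Let $e_1,\dots,e_5$ be independent standard normal variables, and set

$$x=e_1,\quad b=e_2,\quad c=b+e_3,\quad a=x-b+2c+e_4,\quad d=3a-6b-x+e_5.$$

In the order $x,b,c,a,d$, the covariance matrix and its inverse are

$$
\Sigma=\begin{pmatrix}1&0&0&1&2\\0&1&1&1&-3\\0&1&2&3&3\\1&1&3&7&14\\2&-3&3&14&59\end{pmatrix},\qquad
\Sigma^{-1}=\begin{pmatrix}3&5&2&-4&1\\5&39&-3&-17&6\\2&-3&5&-2&0\\-4&-17&-2&10&-3\\1&6&0&-3&1\end{pmatrix}.
$$

We use the standard Gaussian criteria; see [8]. For $M=\Sigma$, we have $i\perp j$ exactly when $M_{ij}=0$, and $i\perp j\mid k$ exactly when $M_{ij}M_{kk}-M_{ik}M_{jk}=0$. For $M=\Sigma^{-1}$, the same tests decide independence given $V\setminus ij$ and $V\setminus ijk$, respectively. With five variables these tests cover all conditioning sets.

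The table lists $M_{ij}M_{kk}-M_{ik}M_{jk}$. The pairs $ij$ avoiding $k$ are taken lexicographically in the order $x,b,c,a,d$.

| $k$ | $M=\Sigma$ | $M=\Sigma^{-1}$ |
|---|---|---|
| $x$ | 1, 1, −3, 3, 3, 12 | −19, −31, 13, 2, −2, −5 |
| $b$ | **0**, 1, 2, 2, 6, 17 | 93, −71, 9, −129, 18, −15 |
| $c$ | **0**, 2, 4, −1, −9, 19 | 31, −16, 5, −91, 30, −15 |
| $a$ | −1, −3, **0**, 4, −35, −21 | −18, 12, −2, −64, 9, −6 |
| $d$ | 6, −6, 31, 68, 101, 135 | −1, 2, −1, −3, 1, −2 |

The zeros in the matrices and the table give exactly the six statements of $\mathcal J^*$ between single nodes. Regular Gaussian models are compositional graphoids, so by (1) this model is $\mathcal J^*$. ∎

The example also refutes Proposition 16 and Corollaries 18 and 20 of [1] as printed. The proof of Proposition 16 fails in case 1.i, which asserts that a collider node in the conditioning set is not an anterior of the first node of the walk. On the walk $c\leftrightarrow a\leftrightarrow b\leftrightarrow d$, the collider $b$ is a parent of $c$.

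## 7. When maximality is automatic

Say that a preorder *contains $2+2$* if there are distinct nodes $i,j,u,v$ with

$$i\lesssim v,\qquad j\lesssim u,\qquad i\not\lesssim u,\qquad j\not\lesssim v.$$

By transitivity, each of $i,v$ is then incomparable with each of $j,u$.

**Proposition 6.** *Let $(\mathcal J,\lesssim)$ be admissible. If $G(\mathcal J,\lesssim)$ has no arcs, or if $\lesssim$ does not contain $2+2$, then $\mathcal J$ is faithful to $G(\mathcal J,\lesssim)$. Conversely, every preorder containing $2+2$ has an admissible model for which this conclusion fails.*

*Proof.* Suppose $G(\mathcal J,\lesssim)$ is not maximal. By Lemma 5 it has an inducing walk with non-adjacent endpoints $i,j$. Let $u$ follow $i$ and let $v$ precede $j$ on this walk. The arrowheads at $u$ and $v$ give $i\not\lesssim u$ and $j\not\lesssim v$. Since $u,v\in\overline{ij}$, we get $j\lesssim u$ and $i\lesssim v$.

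These relations and the non-adjacency of $i,j$ make the four nodes distinct. So the preorder contains $2+2$, and the edge $iu$ is an arc. The first claim now follows from Theorem B(a).

For the converse, take $i,j,u,v$ as in the definition. Let the only nontrivial statement of $\mathcal J$, up to symmetry, be the basic statement for $i,j$. This model is a gaussoid, and no instance of (Up) or (Down) applies. Its skeleton lacks only the edge between the incomparable nodes $i,j$, so the preorder is compatible. But $i\leftrightarrow u\leftrightarrow v\leftrightarrow j$ is connecting given $\overline{ij}\setminus ij$. ∎

In particular, the printed conclusion holds unchanged whenever $G(\mathcal J,\lesssim)$ is an undirected graph, a directed acyclic graph or an LWF chain graph, since these have no arcs. It also holds for bidirected graphs, where no two distinct nodes are comparable.
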